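\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sch}{\chi_{1/2}}

\begin{document}

\title[Multiple Points of Regular Homotopies]
{Diffeomorphisms and Multiple Points \\ of Regular Homotopies in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a closed connected $m$-manifold, and let $q(H)$ be the number mod 2 of $(m+2)$-tuple points in a generic regular homotopy $H_t:F\to\R^{m+1}$. For $m=2$, Nowik computed $q(H)$ when $H$ leads from an immersion $i$ to $i\circ h$, with $h$ a diffeomorphism. We extend his theorem to all $m$. For orientable surfaces, and for $m=4,12,28,60,124$,
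$$q(H)=\big(\rank(h_*-Id)+\lk(H)\big)\bmod 2,$$
where $h_*$ acts on $H_{m/2}(F,\Z/2)$ and $\lk(H)$ is a linking number defined by the Gauss map. For every other $m\neq2$, $q(H)=0$. We show that the ends of a regular homotopy determine $q$, for all $F$ of dimension $m$, iff $m\neq4,12,28$. The resulting invariant $Q(i,i\circ h)$ can be non-zero iff $m=2$, $60$ or $124$.
\end{abstract}

\maketitle

\section{Introduction}\label{INT}

Let $F$ be a closed connected manifold of dimension $m\geq1$. A generic regular homotopy $H_t:F\to\R^{m+1}$ has finitely many $(m+2)$-tuple points, and we write $q(H)\in\Z/2$ for their number mod 2. When $q(H)$ depends only on the ends $i,i'$ of $H$, it is denoted $Q(i,i')$. For surfaces this is always so \cite{N1}. Nowik \cite{N2} proved that if $F$ is an orientable surface of genus $n$, and $h$ is a diffeomorphism with $i\circ h$ regularly homotopic to $i$, then
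\begin{equation}\label{now}
Q(i,i\circ h)=\big(\rank(h_*-Id)+(n+1)\epsilon(h)\big)\bmod2.
\end{equation}
Here $h_*$ acts on $H_1(F,\Z/2)$, and $\epsilon(h)$ is 1 if $h$ reverses orientation and 0 otherwise. This contains the theorem of Max and Banchoff on sphere eversions \cite{MB}. Formulae for pairs of embeddings and for non-orientable surfaces followed in \cite{N3} and \cite{N4}. All these results concern $m=2$.

We treat every $m$, with $F$ orientable or not. We show that (\ref{now}) is the first case of a formula
$$q(H)=\big(\rank(h_*-Id)+\lk(H)\big)\bmod2$$
for regular homotopies from $i$ to $i\circ h$, which also holds for $m=4$, $12$, $28$, $60$, $124$. The term $\lk(H)$ is the linking number, in the mapping torus of $h$, of the preimages of two projective subspaces under the Gauss map. For all other $m\neq2$ one has $q(H)=0$ (Theorem \ref{main1}). We then show that $Q$ is well defined for all $F$ of dimension $m$ iff $m\neq4,12,28$ (Theorem \ref{main2}). Among these dimensions, $Q(i,i\circ h)$ can be non-zero exactly for $m=2,60,124$. In the two new dimensions it is independent of $i$ and depends only on the homotopy class of $h$, just as in (\ref{now}) (Theorem \ref{main3}). Our examples in these two dimensions are not explicit, and we do not claim that $\lk(H)$ is determined there by the action of $h$ on homology.

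The trace of a regular homotopy from $i$ to $i\circ h$ closes up to a hypersurface in $\R^{m+2}$. Multiple points of closed hypersurfaces were studied by Freedman \cite{F}, Eccles \cite{E} and Lannes \cite{L}. The vanishing part of Theorem \ref{main1} follows directly from their work and from the solution of the Kervaire invariant problem. The invariance for $m=60,124$ is an application of Minami's theorem on the double transfer \cite{Mi}. The case $m=28$ corresponds to the Kervaire class of dimension 30, which that theorem does not cover (compare \cite{LM}). A factorization through the double transfer would not by itself give a closed regular homotopy, so this case requires a separate construction.

The paper is organized as follows. Section \ref{A} lists the known results on closed hypersurfaces. In Section \ref{B} we express the parity of their top multiple points by a semi-characteristic and a linking number (Theorem \ref{t1}). In Section \ref{C} we construct the 16-manifold needed for $m=28$ (Theorem \ref{t2}). The main theorems are proved in Section \ref{D}.

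\section{Multiple Points of Closed Hypersurfaces}\label{A}

Manifolds are smooth, and (co)homology has $\Z/2$ coefficients unless otherwise indicated. For a manifold $M$ let $L=\det TM$ and $a=w_1(M)=w_1(L)$. The bundle $TM\oplus L$ is canonically oriented. Let $P=\RP^\infty$, viewed as the Thom space of the universal line bundle, and let $x$ generate $H^1(P)$.

A \emph{structure} on a closed $(d-1)$-manifold $M$ is an orientation preserving trivialization $\tau:TM\oplus L\to\R^d$. Since $d>\dim M$, every oriented stable trivialization comes from a structure. The Pontryagin-Thom construction gives a class $[M,\tau]\in\pi_d^s(P)$, and every class arises in this way. An immersion $M\to\R^d$ determines a structure, and up to homotopy every structure comes from an immersion \cite{H}. Thus $\pi_d^s(P)$ is the cobordism group of immersed hypersurfaces \cite{W}. The number mod 2 of $d$-tuple points of a self-transverse immersion is a cobordism invariant, and defines a homomorphism
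$$\theta:\pi_d^s(P)\to\Z/2.$$

Let $d$ be even, and let $C_\alpha=P\cup e^{d+1}$ be the stable mapping cone of $\alpha\in\pi_d^s(P)$. Since $H_d(P,\Z)=0$, each $x^r$ with $1\leq r\leq d$ extends uniquely to $C_\alpha$, and the new cell gives a non-zero class in $H^{d+1}(C_\alpha)$. If $Sq^{d+1-r}x^r=0$ in $P$, then in $C_\alpha$ it is a multiple of that class. We denote the coefficient by $s_r(\alpha)\in\Z/2$. Finally let $\lambda:P\to S^0$ be the stable Kahn-Priddy map.

\begin{thm}\label{k1}
Let $\alpha=[M,\tau]\in\pi_d^s(P)$, $d\geq3$.
\begin{enumerate}
\item If $d$ is odd then $\theta(\alpha)=\chi(M)\bmod2$ \cite{He,E}.
\item The group $\pi_4^s(P)=\Z/2$ is generated by the Hopf map $\nu$ on the bottom cell, and $\theta$ is non-zero on it \cite{F}. So $\theta=s_1$ for $d=4$.
\item If $d\equiv0\bmod4$ and $d>4$ then $\theta=0$ \cite{E,L}.
\item If $d\equiv2\bmod4$ then $\theta(\alpha)$ is the Kervaire invariant of $\lambda\circ\alpha$. If $d=2k$ with $k=2^j-1$, this equals $s_k(\alpha)$ \cite{E} (see also \cite[\S1.8]{S}).
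\end{enumerate}
\end{thm}

\begin{thm}[\cite{Bd,HHR,BJM,LWX}]\label{k2}
The Kervaire invariant vanishes on $\pi_d^s(S^0)$ unless $d=2,6,14,30,62,126$. It is non-zero for $d=62$ and $d=126$.
\end{thm}

\begin{thm}[Kahn, Priddy \cite{KP}]\label{k3}
If $Y$ is a finite connected complex then, after localization at 2, every stable map $Y\to S^0$ factors through $\lambda$.
\end{thm}

\begin{thm}[Minami \cite{Mi}]\label{k4}
If $d=62$ or $126$, then every stable map $S^d\to S^0$ which factors through $\lambda\wedge\lambda:P\wedge P\to S^0$ has Kervaire invariant zero.
\end{thm}

\section{A Formula for $\theta$}\label{B}

In this section either $k=2^j-1\geq3$ or $k=2$. Let $M$ be a closed $(2k-1)$-manifold with a structure $\tau$, and let $\alpha=[M,\tau]$. The total Stiefel-Whitney class of $M$ is $(1+a)^{-1}$. Its total Wu class is therefore
$$u=1+a+a^3+a^7+\cdots,$$
since $Sq(x+x^2+x^4+\cdots)=x$. If $k=2^j-1$ then $a^k=v_k(M)=0$, because $2k>\dim M$. If $k=2$ we \emph{assume} that $a^2=0$.

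The \emph{Gauss map} $N:M\to\RP^{2k-1}$ is given by $N(p)=\tau(L_p)$. Take disjoint projective subspaces $A,B$ of dimension $k-1$, transverse to $N$. Their preimages $M_A,M_B$ are disjoint $(k-1)$-manifolds dual to $a^k=0$. So they have a mod 2 linking number, which we denote $\lk(\tau)$. The \emph{semi-characteristic} of $M$ is $\sch(M)=\sum_{l<k}\dim H_l(M)\bmod2$.

\begin{thm}\label{t1}
$\theta[M,\tau]=\sch(M)+\lk(\tau)$.
\end{thm}

For $k=1$ the same equation is Whitney's relation between the double points and the rotation number of a plane curve. We prove the theorem by writing all three terms as relative characteristic numbers of a manifold bounded by $M$. For $\sch$ this method is classical, see \cite{LMP}.

Every Stiefel-Whitney number of $M$ equals $\la a^{2k-1},[M]\ra=\chi(M)=0$. So $M=\pa X$ for a compact manifold $X$. The bundle $\zeta=TX\oplus L$ is trivialized over $M$ by $\tau$ and the outward normal. Let $\gamma$ be the tautological line bundle, and map $\RP^{2k-1}$ to $BO(2k)$ by the bundle $(\R^{2k}/\gamma)\oplus\R$. Then $TX$ is classified by a map of pairs
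$$(X,M)\to(BO(2k),\RP^{2k-1})$$
which extends $N$. The map $H^*(BO(2k))\to H^*(\RP^{2k-1})$ is onto, so its kernel $I$ is the cohomology of the second pair. Thus each $p\in I$ determines a class in $H^*(X,M)$, compatibly with products and Steenrod squares. We write $\la p\ra$ for the value of its degree $2k$ part on $[X,M]$, and use the same brackets for other classes in $H^*(X,M)$.

The ideal $I$ contains all classes of degree $2k$. It also contains $w_l(\zeta)$ for $l>0$, and the resulting relative classes are those given by the trivialization of $\zeta|_M$. We write $w,\bar w,v$ for the total Stiefel-Whitney, dual Stiefel-Whitney and Wu classes. When no bundle is named they refer to $TX$. Then
$$\bar w=(1+a)\bar w(\zeta),\qquad v=u\,v(\zeta),\qquad \la Sq\,p\ra=\la vp\ra\quad(p\in I).$$

\begin{lemma}\label{l1}
Whenever $s_r(\alpha)$ is defined,
$$s_r(\alpha)=\la a^{r-1}(1+a)^r(\bar w(\zeta)-1)\ra=\la a^{r-1}(v(\zeta)-1)\ra.$$
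\end{lemma}

\begin{proof}
The stable normal bundle of $X$ is $L-\zeta$. So the Pontryagin-Thom construction on $X$ extends the unit $P\to P\wedge MO$ to a map $C_\alpha\to P\wedge MO$. If $U$ is the Thom class of $MO$, then $x^rU$ pulls back to $x^r$, and
$$Sq(x^rU)=x^r(1+x)^rU+x^r(1+x)^r(Sq\,U-U).$$
By assumption the first term has no part of degree $2k+1$. The second comes from the pair $(P\wedge MO,P)$. By the Thom isomorphism, its value on the new cell is the first number in the statement.

For $p\in I$ we have $\la p\ra=\la Sq(p/v)\ra=\la\bar w\,Sq\,p\ra$. Taking $p=a^{r-1}(v(\zeta)-1)$ gives the second equality.
\end{proof}

\begin{lemma}\label{l2}
If $k=2^j-1$ then $s_r(\alpha)$ is defined for all $1\leq r\leq2k$, and vanishes for $r\neq k$.
\end{lemma}

\begin{proof}
The positive numbers $r$ and $2k+1-r$ have no binary digit in common, so $Sq^{2k+1-r}x^r=0$ in $P$.

Let $Z$ be the right ideal of Steenrod operations whose values in $H^{2k+1}(C_\alpha)$ all vanish. Suppose $0\leq l\leq j$ and $Sq^t\in Z$ for $0<t<2^l$. For $0<t\leq2^l$ the Adem relation has the form
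$$Sq^tSq^{2^l}=\binom{2^l-1}{t}Sq^{2^l+t}+\sum_{0<c\leq t/2}n_c\,Sq^{2^l+t-c}Sq^c.$$
By induction on $t$ it gives $Sq^{2^l+t}\in Z$ for $0<t<2^l$. For $t=2^l$ it then gives $Sq^{2^l}Sq^{2^l}\in Z$. If $l<j$ then $x^{2k+1-2^l}=Sq^{2^l}x^{2k+1-2^{l+1}}$, and so $Sq^{2^l}\in Z$ as well. By induction on $l$, $Z$ contains every $Sq^t$ with $0<t<2^{j+1}$ and $t\neq2^j=k+1$.
\end{proof}

\begin{lemma}\label{l3}
Let $k=2^j-1$. For any polynomial $\phi=\sum\phi_la^l$,
$$\la\phi\cdot(v(\zeta)-1)\ra=\la\phi\cdot(\bar w(\zeta)-1)\ra=\phi_{k-1}\,\theta(\alpha).$$
\end{lemma}

\begin{proof}
For $v(\zeta)$ this follows from Lemmas \ref{l1} and \ref{l2} and Theorem \ref{k1}(4). For $\bar w(\zeta)$ apply the same statements to the polynomials $a^{r-1}(1+a)^r$, $1\leq r\leq 2k$, which form a basis modulo $a^{2k}$. The coefficient of $a^{k-1}$ in such a polynomial is $\binom r{k-r}$, which is odd only for $r=k$.
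\end{proof}

Let $e_r\in H^r(SO)$ be the cohomology suspension of $w_{r+1}$. The following is an analogue of Brown's change of framing formula \cite{Bn}.

\begin{prop}\label{p1}
Let $g:M\to SO(2k)$. Then $\theta[M,g\tau]-\theta[M,\tau]$ equals $\la a^{k-1}g^*e_k,[M]\ra$ if $k=2^j-1$, and $\la g^*e_3+a\,g^*e_2,[M]\ra$ if $k=2$.
\end{prop}

\begin{proof}
In the first case $\theta(\alpha)=\la a^{k-1}\bar w_{k+1}(\zeta)\ra$ by Lemma \ref{l3}. In the second, $\theta(\alpha)=s_1(\alpha)=\la\bar w_4(\zeta)+a\bar w_3(\zeta)\ra$ by Lemma \ref{l1}. Changing the trivialization over $M$ by $g$ changes the relative class $\bar w_{r+1}(\zeta)$ by the coboundary of $g^*e_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The manifolds $M_A,M_B$ are the zero sets of two sections of $kL$ pulled back from $\RP^{2k-1}$. Extend these generically over $X$, with zero sets $X_A,X_B$. Then $X_A\cdot X_B=\la a^{2k}\ra$. Let $\Gamma$ be a chain in $M$ bounded by $M_A$, and let $z\in H^k(X,M)$ be dual to the cycle $X_A+\Gamma$. Its image in $H^k(X)$ is $a^k$, so
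$\la z^2\ra=\la za^k\ra=X_A\cdot X_B+\Gamma\cdot M_B$. That is,
\begin{equation}\label{e1}
\lk(\tau)=\la a^{2k}\ra+\la z^2\ra.
\end{equation}

By duality and the exact sequence of $(X,M)$, the sum $\sch(M)+\chi(X)$ is the rank mod 2 of the cup product form on $H^k(X,M)$. Any lift $\hat v\in H^k(X,M)$ of $v_k$ is a characteristic element of this form, so the rank is $\la\hat v^2\ra$ mod 2. Also $\chi(X)=\la w_{2k}\ra$ mod 2 by the Poincar\'e-Hopf theorem. Thus
\begin{equation}\label{e2}
\sch(M)=\la w_{2k}\ra+\la\hat v^2\ra.
\end{equation}

Assume first $k=2^j-1$. Then $v_k+a^k\in I$, and we may take $\hat v=z+(v_k+a^k)$. Adding (\ref{e1}) and (\ref{e2}), and using $w=Sq\,v$, we get
$$\sch(M)+\lk(\tau)=\la w_{2k}+v_k^2\ra=\sum_{l<k}\la Sq^lv_{2k-l}\ra.$$
Let $0\leq l<k$. The series $u$ has no term of degree $2k-l$, so $v_{2k-l}\in I$ and $\la Sq^lv_{2k-l}\ra=\la v_lv_{2k-l}\ra$. Furthermore $v_l+u_l\in I$, while $v_{2k-l}=0$ in $H^*(X)$ since $2k-l>k$. So we may replace $v_l$ by $u_l$. With $u'=\sum_{l<k}u_l$, the sum becomes $\la u'u\,(v(\zeta)-1)\ra$. The coefficient of $a^{k-1}=a^{2^j-2}$ in $u'u$ is the same as in $u^2$, namely 1. By Lemma \ref{l3} the sum is $\theta(\alpha)$.

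Now assume $k=2$. We have $w_1(\zeta)=0$ and $v_2=w_2(\zeta)\in I$. So we may take $\hat v=v_2$, and $\la z^2\ra=\la v_2z\ra=\la v_2a^2\ra$. Since $w_4=a^4+a^2w_2(\zeta)+aw_3(\zeta)+w_4(\zeta)$, the sum of (\ref{e1}) and (\ref{e2}) is
$$\la w_4(\zeta)+w_2(\zeta)^2+aw_3(\zeta)\ra=\la\bar w_4(\zeta)+a\bar w_3(\zeta)\ra=\theta(\alpha).\qedhere$$
\end{proof}

\section{A Manifold of Dimension 16}\label{C}

The following will be used only for $m=28$.

\begin{thm}\label{t2}
There is a closed connected 16-manifold $W$ with two complex 3-plane bundles $V,V'$ with structure group $SU(3)$, such that $TW\oplus V\oplus V'$ is stably trivial and $\la c_2(V)^2c_2(V')^2,[W]\ra$ is odd.
\end{thm}

In this section groups and spectra are localized at 2. Let $Y$ be the suspension spectrum of $MSU(3)\wedge MSU(3)$. The zero section identifies the reduced integral cohomology of $MSU(3)$ with the ideal generated by $c$ in $\Z[b,c]$, where $b=-c_2$ and $c=c_3$. We give $Y$ a cell structure with one cell for each product $\mu\otimes\mu'$ of monomials. Its bottom cell has dimension 12, and all cells have even dimension. Define an integral class $D\in H_{28}(Y,\Z_{(2)})$ by the following values.
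$$\begin{array}{c|cccccc}
\mu\otimes\mu'&c\otimes cb^4&c\otimes c^3b&cb\otimes cb^3&cb\otimes c^3&c^2\otimes c^2b&cb^2\otimes cb^2\\ \hline
D(\mu\otimes\mu')&19&1&3&-11&1&3\\
D(\mu'\otimes\mu)&-13&1&-5&-3&-1&3
\end{array}$$
We will show that $D$ comes from $\pi_{28}(Y)$. This proves Theorem \ref{t2}. Indeed, the Pontryagin-Thom construction then represents an odd multiple of $D$ by a triple $(W,V,V')$. The characteristic number in question is an odd multiple of $D(cb^2\otimes cb^2)=3$, so it is odd on some component of $W$.

\begin{lemma}\label{l4}
$D(\ch\xi)\in\Z_{(2)}$ for every $\xi\in K^0(Y)$.
\end{lemma}

\begin{proof}
Let $V$ be the universal bundle. The $K$-theory Thom class restricts on the zero section to $V-\bar V$. Put $\omega=\ch(V-\bar V)$, $y=\ch V-3$ and $\bar y=\ch\bar V-3$. The power sums of the Chern roots satisfy $p_0=3$, $p_1=0$, $p_2=2b$ and $p_n=bp_{n-2}+cp_{n-3}$. Hence
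\begin{align*}
\omega=y-\bar y&=c+\frac{cb}{12}+\frac{cb^2}{360}+\frac{3cb^3+c^3}{60480}+\frac{cb^4+c^3b}{1814400}+\cdots,\\
\frac{y+\bar y}2&=b+\frac{b^2}{12}+\frac{b^3}{360}+\frac{c^2}{240}+\frac{b^4}{20160}+\frac{bc^2}{5040}+\cdots.
\end{align*}
Only terms of degree at most 22 in each factor affect $D$. Consider
\begin{gather*}
f_3=\omega,\quad f_5=\omega y,\quad f_6=\omega^2,\quad f_7=\omega y\bar y,\quad f_8=\omega^2y,\quad f_9=\omega y^2\bar y,\\
f_9'=\omega^3,\quad f_{10}=\omega^2y\bar y,\quad f_{11}=\omega y^4,\quad f_{11}'=\omega^3y.
\end{gather*}
The subscript is half the degree of the leading term. The leading terms are precisely the monomials of degree at most 22, so in this range these elements form a basis of $\ch\widetilde K^0(MSU(3))$. The coefficients of the first seven are listed below. We omit $c^2b^2$, which does not occur in $D$.
{\small
$$\renewcommand{\arraystretch}{1.35}
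\begin{array}{c|ccccccccc}
&c&cb&c^2&cb^2&c^2b&cb^3&c^3&cb^4&c^3b\\ \hline
f_3&1&\frac1{12}&0&\frac1{360}&0&\frac1{20160}&\frac1{60480}&\frac1{1814400}&\frac1{1814400}\\
f_5&0&1&\frac12&\frac16&\frac1{12}&\frac1{80}&\frac1{240}&\frac{17}{30240}&\frac{17}{30240}\\
f_6&0&0&1&0&\frac16&0&0&0&0\\
f_7&0&0&0&1&0&\frac14&-\frac14&\frac7{240}&-\frac{13}{240}\\
f_8&0&0&0&0&1&0&\frac12&0&\frac18\\
f_9&0&0&0&0&0&1&0&\frac13&-\frac14\\
f_9'&0&0&0&0&0&0&1&0&\frac14
\end{array}$$}
If the subscripts of two basis elements $f,f'$ add up to at least 14, then $D(f\otimes f')$ is clearly an integer. The pairs $\{f_3,f_6\}$, $\{f_3,f_{10}\}$ and $\{f_6,f_7\}$ give 0 in both orders, since one member is odd in $c$ and the other even. The remaining pairs give:
{\small
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccccccccc}
f&f_3&f_3&f_3&f_3&f_3&f_3&f_5&f_5&f_5&f_5&f_6\\
f'&f_3&f_5&f_7&f_8&f_9&f_9'&f_5&f_6&f_7&f_8&f_6\\ \hline
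D(f\otimes f')&0&\frac{11}{945}&\frac45&-\frac13&\frac{19}3&-\frac23&0&0&4&-5&0\\
D(f'\otimes f)&0&-\frac{11}{945}&-\frac7{15}&0&-5&0&0&0&0&-2&0
\end{array}$$}
All denominators are odd.
\end{proof}

Let $ko$ and $ku$ be the connective $K$-theory spectra, and $ko\la4\ra$ the 3-connected cover of $ko$. Let $J$ be the fibre of $\psi^3-1:ko\to ko\la4\ra$. We need the following facts, in Toda's notation.
\begin{enumerate}
\item[(a)] The unit $S^0\to J$ is onto on homotopy groups \cite{Ma,BR}. So the homotopy of its fibre $G$ is the kernel of $\pi_*S^0\to\pi_*J$. By Toda's tables \cite{T}, $\pi_6G$ is generated by $\nu^2$, and the only non-zero groups of odd degree at most 15 are $\pi_9G$ and $\pi_{15}G$. They have order 2, with generators $\nu^3$ and $\eta\kappa$.
\item[(b)] $\eta\kappa$ lies in the Toda bracket $\la\nu^2,2,\varepsilon\ra$, and $\sigma\varepsilon=0$ \cite{T}.
\end{enumerate}

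\begin{lemma}\label{l5}
$D$ is in the image of $J_{28}(Y)\to H_{28}(Y,\Z_{(2)})$.
\end{lemma}

\begin{proof}
Let $R$ be $ko$ or $ko\la4\ra$. We first show that $R_{26}(Y)$ and $R_{28}(Y)$ are torsion free. We have $Sq^2b=c$ and $Sq^2c=0$. So the homology of $H^*(Y)$ with respect to $Sq^2$ is spanned by the classes $cb^{2r}\otimes cb^{2s}$, whose degrees are $4\bmod8$. In the Atiyah-Hirzebruch spectral sequence for $R_*(Y)$, the terms of odd total degree lie in the rows $1\bmod8$. The differentials $d_2$ entering and leaving these rows are dual to $Sq^2$. Hence $R_{25}(Y)=R_{27}(Y)=0$. Let $C\eta$ be the mapping cone of $\eta$, and consider the exact sequence
$$R_{n-1}(Y)\to R_n(Y)\to(R\wedge C\eta)_n(Y)\to R_{n-2}(Y).$$
We have $ko\wedge C\eta=ku$, and $\pi_*(ko\la4\ra\wedge C\eta)$ injects into $\pi_*ku$. So the third group is torsion free, and the claim follows.

Since the cells of $Y$ have even dimension, $ku_{28}(Y)$ is the $\Z_{(2)}$-dual of $K^0$ of the 28-skeleton. By Lemma \ref{l4}, $\xi\mapsto D(\ch\xi)$ is an element of $ku_{28}(Y)$. It lifts $D$, and rationally it is the image of $D\in\pi_{28}(Y)\otimes\mathbb Q$. Its image in $ko_{26}(Y)$ is therefore torsion, hence zero. So it comes from a unique element of $ko_{28}(Y)$. For the same reason, $\psi^3-1$ maps this element to zero in $ko\la4\ra_{28}(Y)$, and so it lifts to $J_{28}(Y)$.
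\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $Y'$ be the 26-skeleton of $Y$. The class $D$ is a combination of 28-cells. Let $\pa D\in\pi_{27}(Y')$ be the same combination of their attaching maps. We must show $\pa D=0$. The element of Lemma \ref{l5} comes from the 28-skeleton, so $\pa D$ maps to zero in $J_{27}(Y')$. Thus $\pa D$ comes from $G_{27}(Y')$.

By (a), the Atiyah-Hirzebruch spectral sequence for $G_*(Y')$ has just two terms of total degree 27, namely $H_{18}(Y',\pi_9G)$ and $H_{12}(Y',\pi_{15}G)$. On $H_{22}(Y',\pi_6G)$ the differentials $d_2$ and $d_3$ vanish, since their targets do. The differential $d_4$ is the dual of $Sq^4$ followed by multiplication by $\nu$. Now $H^{18}(Y')$ has basis $c^2\otimes c$, $c\otimes c^2$, and $Sq^4$ maps these to the independent classes $c^2\otimes cb$, $cb\otimes c^2$. So the first term is killed. Hence $\pa D$ is a multiple of $\iota\eta\kappa$, where $\iota$ is the inclusion of the bottom cell.

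Since $MSU(2)=\HP^\infty$, the map $\iota$ factors through $\Sigma^8\HP^3=S^{12}\cup e^{16}\cup e^{20}$. Up to units, the 16-cell is attached by $\nu$, and the 20-cell is attached to the 16-cell by $2\nu$. The kernel of $\nu:\pi_3S^0\to\pi_6S^0$ is generated by $2\nu$. It follows that $\pi_{19}(\Sigma^8\HP^3)$ is generated by $\iota\sigma$. By (b), in $\Sigma^8\HP^3$ we have
$$\iota\eta\kappa\in\iota\la\nu^2,2,\varepsilon\ra=\pm\la\iota,\nu^2,2\ra\varepsilon\subseteq\Z_{(2)}\cdot\iota\sigma\varepsilon=0.$$
So $\pa D=0$.
\end{proof}

\section{Multiple Points of Regular Homotopies}\label{D}

Let $F$ be a closed connected $m$-manifold, $m\geq1$. An immersion $i:F\to\R^{m+1}$ is \emph{generic} if it is self-transverse. Regular homotopies are taken to be constant near their ends. A regular homotopy $H_t$ between generic immersions is \emph{generic} if its trace $(p,t)\mapsto(H_t(p),t)$ is self-transverse. This can be achieved by a small perturbation fixing the ends. Then $q(H)$ is the number mod 2 of $(m+2)$-tuple points of the trace.

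Let $h:F\to F$ be a diffeomorphism, with mapping torus
$$T_h=F\times[0,1]\,/\,(p,1)\sim(h(p),0).$$
Let $H$ lead from $i$ to $i\circ h$. The normal line of $H_t$ at $p$ defines a map $N_H:T_h\to\RP^m$.

\begin{dfn}\label{d1}
Let $m=2k-2$, and let $A,B\subseteq\RP^m$ be disjoint projective subspaces of dimension $k-2$, transverse to $N_H$. If $N_H^{-1}(A)$ and $N_H^{-1}(B)$ are null-homologous in $T_h$, then $\lk(H)\in\Z/2$ denotes their linking number.
\end{dfn}

Our main results are the following three theorems.

\begin{thm}\label{main1}
Let $H$ be a generic regular homotopy from $i$ to $i\circ h$.
\begin{enumerate}
\item If $m\in\{4,12,28,60,124\}$, or if $m=2$ and $F$ is orientable, then $\lk(H)$ is defined and
$$q(H)=\big(\rank(h_*-Id)+\lk(H)\big)\bmod2,$$
where $h_*$ is the map induced on $H_{m/2}(F,\Z/2)$.
\item If $m\notin\{2,4,12,28,60,124\}$, or if $m\neq2$ and $F$ is orientable, then $q(H)=0$.
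\end{enumerate}
\end{thm}

The only manifolds not covered are the non-orientable surfaces, for which a formula is given in \cite{N4}.

\begin{thm}\label{main2}
If $m\notin\{4,12,28\}$, then any two generic regular homotopies $F\to\R^{m+1}$ with the same ends $i,i'$ have the same $q$, so $Q(i,i')$ is well defined. For each $m\in\{4,12,28\}$ there is an $F$ with a closed generic regular homotopy having $q=1$.
\end{thm}

\begin{thm}\label{main3}
Let $m\notin\{4,12,28\}$. There exist $F$, $i$ and $h$ with $Q(i,i\circ h)=1$ iff $m\in\{2,60,124\}$. For $m=60,124$, the value $Q(i,i\circ h)$ depends only on the homotopy type of $T_h$. In particular it is independent of $i$, and depends only on the homotopy class of $h$.
\end{thm}

Let $T^v$ be the tangent bundle along the fibres of $T_h\to S^1$, and let $\xi=T^v\oplus L$. The derivatives $dH_t$ trivialize $\xi$. Adding the direction of $S^1$, we get a structure $\tau_H$ on $T_h$. Its Gauss map is $N_H$ followed by $\RP^m\subseteq\RP^{m+1}$. Conversely, by the Smale-Hirsch Theorem \cite{H}, the derivative is a weak homotopy equivalence from the space of immersions of $F$ to the space of oriented trivializations of $TF\oplus L$. So every oriented trivialization of $\xi$ arises, up to homotopy, from some $i$ and $H$.

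\begin{proof}[Proof of Theorem \ref{main1}]
The trace of $H$ closes up to a self-transverse immersion $T_h\to\R^{m+1}\times S^1$. Compose it with an embedding $\R^{m+1}\times S^1\to\R^{m+2}$. The resulting structure is homotopic to $g\tau_H$, where $g:T_h\to SO(m+2)$ factors through $S^1$. So $q(H)=\theta[T_h,g\tau_H]$.

We begin with (2). If $m$ is odd then $q(H)=\chi(T_h)=0$ by Theorem \ref{k1}(1). If $m$ is even and not in the list, then $\theta=0$ by Theorems \ref{k1}(3,4) and \ref{k2}. There remains the case where $F$ is orientable and $m=2k-2$ with $k=2^j-1\geq3$. Then $L$ is pulled back from $S^1=\RP^1$, so the class of any structure on $T_h$ comes from $\pi_{2k}^s(\RP^2)$. Since $x^k=0$ on $\RP^2$, $s_k$ vanishes on this class.

For (1) write $m=2k-2$. Section \ref{B} applies to $T_h$, since for an orientable surface $a$ is pulled back from $S^1$ and so $a^2=0$. By Proposition \ref{p1}, $q(H)=\theta[T_h,\tau_H]$. The subspaces $A,B$ of Definition \ref{d1} are the transverse intersections of $\RP^m$ with two disjoint $(k-1)$-dimensional subspaces of $\RP^{m+1}$. So $\lk(H)$ is defined and equals $\lk(\tau_H)$.

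Let $n_l$ be the dimension of the kernel of $h_*-Id$ on $H_l(F)$. The Wang sequence gives $\dim H_l(T_h)=n_l+n_{l-1}$, so
\begin{equation}\label{e3}
\sch(T_h)=n_{k-1}\bmod2.
\end{equation}
The Wu class $v_{k-1}(F)=u_{k-1}$ is zero. For $k\geq3$ this is because $k-1$ is even and positive, and for $k=2$ because $F$ is orientable. So the intersection form on $H_{k-1}(F)$ is alternating, and this space has even dimension. Hence $\sch(T_h)=\rank(h_*-Id)\bmod2$, and Theorem \ref{t1} gives the formula.
\end{proof}

Clearly $Q$ is well defined for $F$ iff $q=0$ on all closed generic regular homotopies, which is the case $h=Id$ above. So Theorem \ref{main1}(2) proves Theorems \ref{main2} and \ref{main3} in all but six dimensions. We now go through these.

\subsection{The case $m=2$}\label{D1}

Theorem \ref{main2} for surfaces is proved in \cite{N1}. We show that $\lk(H)=(n+1)\epsilon(h)$ when $F$ is orientable of genus $n$. Thus Theorem \ref{main1}(1) gives a new proof of (\ref{now}), and a sphere eversion is the example needed in Theorem \ref{main3}.

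Orient $F$, and let $N_t:F\to S^2$ be the unit normal of $H_t$. It has degree $1-n$, and $N_1=(-1)^{\epsilon(h)}N_0\circ h$. Here $A=\{\pm p\}$ and $B=\{\pm p'\}$. Take a generic half great circle $\delta$ from $p$ to $-p$, and let $\Gamma$ be its preimage in $F\times[0,1]$. Then $\Gamma$ is disjoint from $N_H^{-1}(B)$. If $\epsilon(h)=0$, then the two ends of $\Gamma$ cancel in $T_h$. So $\Gamma$ is bounded by $N_H^{-1}(A)$, and $\lk(H)=0$. If $\epsilon(h)=1$, then the two ends add up to $N_0^{-1}(\delta\cup-\delta)$. We cap this off with the preimage under $N_0$ of a hemisphere. The hemisphere contains exactly one of $\pm p'$, so $\lk(H)=\deg N_0=n+1\bmod2$.

\subsection{The cases $m=4,12,28$}\label{D2}

Write $m=2k-2$. Suppose $TF\oplus L$ is stably trivial, so that $F$ has a generic immersion $i$ in $\R^{m+1}$. Let $\tau_0$ be the structure of the constant regular homotopy at $i$, which has $q=0$. Let $g:F\times S^1\to SO(m+1)$ be equal to $Id$ on $F\times\{0\}$. By the Smale-Hirsch Theorem there is a closed generic regular homotopy $H$ at $i$ with $\tau_H$ homotopic to $g\tau_0$. By Proposition \ref{p1},
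\begin{equation}\label{e4}
q(H)=\la a^{k-1}g^*e_k,[F\times S^1]\ra.
\end{equation}

For $k=3,7$ let $F=\RP^{k-1}\times S^{k-1}$. Then $TF\oplus L$ is stably $(k+1)L$, which is trivialized by quaternion or octonion multiplication. Let $g$ be the composition
$$F\times S^1\to S^{k-1}\wedge S^1=S^k\to SO(k+1)\subseteq SO(m+1),$$
where $S^k\to SO(k+1)$ is the clutching map of the Hopf bundle. The top Stiefel-Whitney class of that bundle is non-zero, so $e_k$ is non-zero on $S^k$. By (\ref{e4}), $q(H)=1$.

For $k=15$ we repeat the octonion example in a family. Take $W,V,V'$ from Theorem \ref{t2}. Since $SU(3)\subseteq G_2$, the bundles $\OO=\R^2\oplus V$ and $\OO'=\R^2\oplus V'$ are bundles of octonion algebras. Let $F$ be the fibre product over $W$ of the real projective bundle of $\R\oplus V$ and the sphere bundle of $\R\oplus V'$. It has fibre $\RP^6\times S^6$ and dimension 28.

Let $\gamma\subseteq\R\oplus V\subseteq\OO$ be the tautological line bundle. Multiplication gives $\gamma\otimes\OO\cong\OO$. So, stably,
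$$TF\oplus\gamma\cong TW\oplus(\gamma\otimes\OO)\oplus V'\cong TW\oplus V\oplus V',$$
which is trivial. In particular $\gamma\cong L$, and $F$ immerses in $\R^{29}$.

The sphere bundle of $\OO'\oplus\R$ is a union of two disc bundles. Glue the pullbacks of $\OO'$ to these by left multiplication. The resulting 8-plane bundle $\mathcal H$ is the Hopf bundle on each fibre $S^8$, and agrees with $\OO'$ over one disc bundle. So $w(\mathcal H)=w(\OO')+U$, where $U$ is the Thom class of $\OO'$. The difference $\mathcal H-\OO'$ comes from a stable bundle $E$ on the Thom space $W^{\OO'}=\Sigma^2W^{V'}$, and $w(E)=1+U\bar w(V')$.

The bundle $E$ corresponds to a based map $\Sigma W^{V'}\to SO$. Since $\dim\Sigma W^{V'}=23$, we may assume its image lies in $SO(29)$. Projecting $F$ to the sphere bundle of $\R\oplus V'$ and collapsing a section gives a map $F\to W^{V'}$. Let $g$ be the composition $F\times S^1\to\Sigma W^{V'}\to SO(29)$. Then $g^*e_{15}$ is the product of $U'\bar w_8(V')$ with the generator of $H^1(S^1)$, where $U'$ is the Thom class of $V'$. Integration over the fibre $\RP^6$ takes $a^{14}$ to $\bar w_8(V)$. Also $\bar w_8=c_2^2\bmod2$ for an $SU(3)$-bundle. So (\ref{e4}) gives
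$$q(H)=\la\bar w_8(V)\bar w_8(V'),[W]\ra=\la c_2(V)^2c_2(V')^2,[W]\ra=1.$$

\subsection{The cases $m=60,124$}\label{D3}

Let $d=m+2$.

\begin{prop}\label{p2}
For a closed connected $(d-1)$-manifold $M$ with a structure $\tau$, the value $\theta[M,\tau]$ depends only on the homotopy type of $M$.
\end{prop}

\begin{proof}
The class $[M,\tau]$ is the image of the Pontryagin-Thom class $\rho\in\pi_d^s(M^L)$ under $M^L\to P$. Let $(M',\tau')$ be a second such manifold. A homotopy equivalence $M'\to M$ preserves $w_1$, so it is covered by a map of line bundles. Thus $[M',\tau']$ is the image of some $\rho'\in\pi_d^s(M^L)$ which is non-zero in mod 2 homology.

By Atiyah duality, $\rho'$ is the composition of $\rho$, the diagonal $M^L\to M^L\wedge M_+$, and $1\wedge\phi$, for some stable map $\phi:M_+\to S^0$. Stably $M_+=S^0\vee M$, so $\phi$ consists of an integer $n$ and a map $\phi':M\to S^0$. The integer $n$ is odd, since $\rho'$ is non-zero in mod 2 homology. Hence $[M',\tau']=n[M,\tau]+\beta$, where $\beta$ factors through $1\wedge\phi':P\wedge M\to P$. By Theorem \ref{k3}, $\phi'$ factors 2-locally through $\lambda$, and so $\lambda\circ\beta$ factors through $\lambda\wedge\lambda$. By Theorems \ref{k4} and \ref{k1}(4), $\theta(\beta)=0$.
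\end{proof}

We may therefore write $\theta(M)$, and we have $q(H)=\theta(T_h)$. For $h=Id$ this shows that every closed generic regular homotopy has the same $q$ as the constant one. This completes the proof of Theorem \ref{main2}, and proves the homotopy invariance in Theorem \ref{main3}.

It remains to find a mapping torus $T$ with connected fibre, such that $\xi=T^v\oplus L$ is trivial and $\theta(T)=1$. The Smale-Hirsch Theorem then provides $i$ and $H$.

We first find one with $\xi$ stably trivial. By Theorems \ref{k1}(4), \ref{k2} and \ref{k3}, there is a connected $(m+1)$-manifold $M$ with a structure and with $\theta(M)=1$. A closed manifold of odd dimension at least 7 has an open book decomposition \cite{Q}. That is, $M$ is the union of $\pa K\times D^2$ with the mapping torus of a diffeomorphism $\phi$ of a compact $m$-manifold $K$, where $\phi=Id$ near $\pa K$. Glue $K\times D^2$ to $M\times[0,1]$ along $\pa K\times D^2\subseteq M\times\{1\}$. This gives a cobordism from $M$ to the mapping torus of $\phi\cup Id$ on the double of $K$.

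The union of $\pa K\times D^2$ with a thickened page lies both in $M$ and in $\pa(K\times D^2)$, and it is a deformation retract of $K\times D^2$. So the stable trivialization of $TM\oplus L$ extends from $\pa K\times D^2$ over $K\times D^2$, and hence over the cobordism. Thus some component $T_1$ of the new mapping torus has a structure, and $\theta(T_1)=1$. We fibre $T_1$ over $S^1$ with connected fibre $F_1$. By the proof of Theorem \ref{main1}(2), $F_1$ is non-orientable. So after an isotopy the monodromy is the identity on a disc $D^m$.

The bundle $\xi_1$ of $T_1$ is stably trivial of rank $m+1=\dim T_1$. It is therefore pulled back from a stably trivial bundle on $S^{m+1}$ by the map collapsing the complement of a ball. The kernel of $\pi_mSO(m+1)\to\pi_mSO$ is $\Z/2$, generated by $TS^{m+1}$. If $\xi_1$ is trivial we are done, so assume it is the pullback of $TS^{m+1}$.

We correct this with a second mapping torus. Let $r=m/2$, which is even. Let $T_2$ be the mapping torus of the map interchanging the factors of $F_2=S^r\times S^r$. This map preserves orientation, and we isotope it to be the identity on a disc. The bundle $T^v$ of $T_2$ is stably $r$ times the M\"obius bundle of $S^1$. So $T_2$ is stably parallelizable, and $\theta(T_2)=0$ since $F_2$ is orientable. The count giving (\ref{e3}) shows that $\sch(T_2)=1$. A connected stably parallelizable manifold of odd dimension other than $1,3,7$ is parallelizable only if its semi-characteristic vanishes \cite{BK}. So $\xi_2$, which is the tangent bundle of $T_2$, is also the pullback of $TS^{m+1}$ by a collapse map.

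Attach $D^m\times[0,1]\times S^1$ to $(T_1\sqcup T_2)\times[0,1]$ along the two copies of $D^m\times S^1$. We get a cobordism $X$ from $T_1\sqcup T_2$ to a mapping torus $T$ with fibre $F_1\#F_2$. It is homotopy equivalent to $T_1\cup_{S^1}T_2$. Since $T_2$ retracts onto the common circle, trivializations given over $T_1$ and $T_2$ can always be made to agree over that circle. So $TX\oplus L$ is stably trivial, and $\theta(T)=\theta(T_1)+\theta(T_2)=1$.

Finally, view the neck of $F_1\#F_2$ as a tube joining two parallel hyperplanes in $\R^{m+1}$. This shows that the bundle $\xi$ of $T$ is pulled back, by the pinch map $T\to T_1\cup_{S^1}T_2$, from a bundle which restricts to $\xi_1$ and $\xi_2$. These two are trivialized off two balls disjoint from the circle, and we match the trivializations over the circle as before. So $\xi$ is the pullback of $TS^{m+1}$ by a map $T\to S^{m+1}$ whose mod 2 degree is $1+1=0$. Since $T$ is connected and non-orientable, this map is null-homotopic by Hopf's theorem. Thus $\xi$ is trivial, and Theorem \ref{main3} is proved.

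\end{document}
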